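# How Deep Is a Complete Prefix? Sublinear Depth Forces Semilinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symbolic unfolding can have a complete finite prefix although the net has infinitely many reachable markings, but only if all of them appear at bounded depth. We determine how deep a prefix has to be for arbitrary P/T nets, bounded or not, with any number of parameters in the initial marking. Let $D(n)$ be the least causal depth at which all reachable markings with at most $n$ tokens appear. We prove that $D(n)=\Omega(n)$ whenever the reachability set is not semilinear, so non-linear behavior of Petri nets is inherently sequential. We further prove that if $D$ is not $\Omega(n)$, then it is bounded, $\Theta(\log n)$, or $\Theta(n^{1/k})$ for an integer $k$, and that the case and the exponent are computable. In particular, it is decidable whether the instances of a parameterized net have complete prefixes of uniformly bounded depth. The worst case need not occur on any one-parameter linear family of markings, but every polynomial lower bound is witnessed by a polynomial curve.

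**Keywords:** Petri Nets, Unfoldings, Complete Prefixes, Step Semantics, Semilinear Sets

## Introduction

The unfolding of a Petri net [8] records its runs as partial orders. McMillan [24] showed that, for a bounded net, a finite prefix of the unfolding represents every reachable marking, and Esparza, Römer and Vogler [9] showed how to keep this prefix small. For unbounded nets, unfoldings have been used to decide coverability [1]. Chatain and Jard [5] introduced symbolic unfoldings of high-level nets, in which one event stands for many firings.

Würdemann, Chatain, Haar and Panneke [25] construct complete finite prefixes of symbolic unfoldings, even for some nets with infinitely many markings. They prove that such a prefix exists exactly if a bounded number of firings suffices to reach every reachable marking. Safe nets with decidable guards and this property are called *symbolically compact*. The symbolic representation thus removes the breadth of a prefix, but not its depth. Two questions remain: can one tell whether the depth is bounded, and how does it behave when it is not?

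In this paper, we answer both questions for P/T nets with arbitrarily many tokens and parameters. We study the least depth $D(n)$ at which the unfolding represents all reachable markings of size at most $n$. Equivalently, $D(n)$ is the number of concurrent steps needed to reach them.

Our first result ties concurrency to the geometry of the reachability set: if this set is not semilinear, then $D(n)=\Omega(n)$. Our second result lists the growth rates below $\Omega(n)$. They are constant, logarithmic, and $n^{1/k}$ for an integer $k\ge2$. Our third result computes the growth rate, and so decides the existence of complete prefixes of bounded depth. All three hold for every net, and relative to every semilinear set of target markings.

Semilinearity of reachability sets is decidable [14, 13], and Leroux [20] proved that semilinear sets of reachable markings are reached without nested loops. These results concern sequential runs, as does the classification of the *longest* runs of vector addition systems with states [4, 26]. The latter uses iterated linear programs, which resemble our levels in Section 3. Linear lower bounds for stochastic reaction networks and population protocols have been derived from transitions whose inputs are scarce [6, 2], and our lower bounds start from the same observation. A bounded number of accelerated steps is known to suffice for threshold automata [18].

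We borrow the ordering of runs from Jančar [17] and a pumping calculation from Leroux [19]. We also use Leroux's flatness theorem [20] and, in Section 3.2, the reachability criterion for continuous nets of Fraca and Haddad [10]. The main new ingredient is a finite *obstruction* to fast reachability, together with a proof that the absence of obstructions gives fast runs to all markings at once.

## 1. Petri nets & the depth of prefixes

For a vector $v$, let $|v|$ be the sum of the absolute values of its entries, and $\operatorname{supp}v$ the set of its non-zero coordinates. For a finite set $A$ of vectors, $\mathbb NA$ and $\mathbb ZA$ are the sets of its non-negative integer and integer combinations. A set $b+\mathbb NA\subseteq\mathbb N^P$ is *linear*, with *periods* $A$. A finite union of linear sets is *semilinear*. Bounds written with $\Omega$ hold for all large arguments.

### 1.1. Steps and depth

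A *net* is a tuple $N=(P,T,\mathit{pre},\mathit{post},M_0)$ with $\mathit{pre},\mathit{post}\in\mathbb N^{P\times T}$ and initial marking $M_0\in\mathbb N^P$. We put $C=\mathit{post}-\mathit{pre}$, and write ${}^\bullet\tau$ and $\tau^\bullet$ for the input and output places of a transition $\tau$. A transition without inputs is a *source*.

A *step* is a multiset $x\in\mathbb N^T$. It is enabled at $M$ if $\mathit{pre}\cdot x\le M$, and then leads to $M+Cx$. A *run* is a sequence of single firings starting at $M_0$. The *depth* of a reachable marking is the least number of steps that lead to it from $M_0$.

**Definition 1.1 (Parallel diameter).** Let $N$ be a net, $X\subseteq\mathbb N^P$ a semilinear set, and $R$ the set of reachable markings in $X$. The *parallel diameter* is
$$D(n)=\max\{\operatorname{depth}(M): M\in R,\ |M|\le n\},\qquad \max\emptyset=0 .$$

The main case is $X=\mathbb N^P$. For a net without sources, $\operatorname{depth}(M)$ is the least length of a longest causal chain in a configuration with marking $M$. Indeed, $t$ steps give a configuration of depth at most $t$, and the layers of a configuration form a sequence of steps. So $D(n)$ is the least depth of a prefix representing all markings of $R$ up to size $n$. One further layer contains the transitions that these markings enable.

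A *parameterized net* is a net without sources whose instance $\lambda\in\mathbb N^r$ has the initial marking $M_0+\sum_a\lambda_av_a$, for fixed $v_1,\dots,v_r\in\mathbb N^P$. We encode it by adding, for each $a$, a source that produces $v_a$ and one token on a new place that records $\lambda_a$. All firings of sources can be moved into an additional first step. Hence the depth of $(M,\lambda)$ in the encoding differs by at most one from the depth of $M$ in instance $\lambda$.

Finally, a net can be read as a safe high-level net with one token, whose color is the current marking. It has one transition, whose Presburger guard says that some step leads from the old color to the new one. This net is symbolically compact in the sense of [25] exactly if $D$ is bounded for $X=\mathbb N^P$.

### 1.2. Main results

**Theorem 1.2.** If $R$ is not semilinear, then $D(n)=\Omega(n)$.

**Theorem 1.3.** For all $N$ and $X$, exactly one of the following holds:

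1. $D$ is bounded;
2. $D(n)=\Theta(\log n)$;
3. $D(n)=\Theta(n^{1/k})$ for an integer $k\ge2$;
4. $D(n)=\Omega(n)$.

In case 3, and in case 4 with $k=1$, there is a polynomial map $\gamma:\mathbb N\to R$ of degree at most $k$ with $\operatorname{depth}(\gamma(s))=\Omega(s)$.

**Theorem 1.4.** The case of Theorem 1.3, and the number $k$, can be computed from $N$ and $X$.

We record two consequences.

**Corollary 1.5.** It is decidable whether all instances of a parameterized net have complete prefixes of one common finite depth. If the net preserves the number of tokens, then the depth needed by the instances with $|\lambda|\le n$ has one of the four growth types, and the type is computable.

*Proof.* Apply the theorems to the encoding. The first property says that $D$ is bounded. If tokens are preserved, the depth in question lies between $D(n)-1$ and $D(cn)+1$ for a constant $c$ and all $n\ge1$. ∎

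**Corollary 1.6.** Let a parameterized net *accept* $\lambda$ if instance $\lambda$ can reach a fixed linear set $b+\mathbb NA$. If all accepted $\lambda$ with $|\lambda|\le n$ are accepted within $o(n)$ steps, then the set of accepted parameters is semilinear.

*Proof.* Add to the encoding a transition that deletes $v$, for each $v\in A$. Its firings can be postponed to a last step. Apply Theorem 1.2 with $X=\{b\}\times\mathbb N^r$. ∎

For instance, no net accepts the weak multiplication relation $z\le xy$ in sublinear parallel time.

**Example 1.7 (All cases occur).** Let $X=\mathbb N^P$. A single source gives case 1. From one token on $p$, the transition $p\to2p$ gives case 2, and $p\to p+q$ gives case 4.

For $k\ge2$, let $N_k$ have places $p_0,\dots,p_k$, one token on $p_0$, and a source for each of $p_1,\dots,p_{k-1}$. Its other transitions are
$$p_{j-1}+p_j\to p_{j-1}\quad(1\le j<k),\qquad p_{k-1}\to p_{k-1}+p_k .$$
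Consider $t$ steps that end with $p_1,\dots,p_{k-1}$ empty. By induction on $j$, at most $t^j$ tokens ever reach $p_j$. So $D(n)=\Omega(n^{1/k})$.

Conversely, a reachable marking of size at most $t^k$ is reached in $O(t)$ steps. Put $t^j$ tokens on $p_j$ for $1\le j<k$, fill $p_k$, and empty $p_{k-1},\dots,p_1$ in this order. Then add the tokens still missing by one step of the sources.

**Example 1.8 (Rays do not suffice).** Start with one token on $o$, and take the transitions
$$o\to a,\quad a\to2a,\quad a\to x,\qquad x\to x+y,$$
$$o\to b+c,\quad b\to2b,\quad b\to y,\quad c\to c+x,\quad c\to\emptyset .$$
Let $X$ consist of the markings with tokens only on $x$ and $y$, say $n_x$ and $n_y$ of them. After $o\to a$, the target needs $n_y/n_x$ steps. After $o\to b+c$, it needs $n_x$ steps. Both bounds are attained up to a constant factor and an additive logarithm. Hence $D(n)=\Theta(\sqrt n)$, with the worst case on the parabola $(s,s^2)$. On every ray in $R$, however, either $n_x$ or $n_y/n_x$ is bounded, and the depth is at most logarithmic.

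### 1.3. Known results

Besides the lemmas of Dickson, Higman and Gordan, we use the following facts.

**(F1)** The semilinear sets are effectively the Presburger-definable ones [11]. Each is a finite union of linear sets with linearly independent periods [16].

**(F2)** For a cone defined by finitely many homogeneous linear equations and inequalities, the distance of a vector from the cone is at most a constant times its largest violation of a constraint [15].

**(F3)** It is decidable whether a net can reach a given semilinear set [23].

**(F4)** Call $w_1^*\cdots w_m^*\subseteq T^*$ a *bounded language*. For every semilinear set of reachable markings, there is a bounded language that contains a run to each of its elements [20]; see also [12]. This is proved for vector addition systems, and carries over to nets by the usual simulation.

For the runs in a bounded language, the relation between the exponents and the end marking is effectively semilinear. By dropping the periods that do not change the end marking, we see that each end marking $M$ is reached by such a run of length $O(1+|M|)$.

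**(F5)** Extend Presburger arithmetic by multiplication with a single free parameter $t$. It is decidable whether a sentence of this logic holds for all $t$ [3, 22].

## 2. Adding tokens to a run

We fix $N$ and $X$, and describe two ways of adding tokens to a given run. A *pump* is repeated sequentially and may rely on the few tokens of that run. A *flow* is fired concurrently and needs many tokens on its input places.

### 2.1. Pumps and frames

**Definition 2.1 (Pump, frame).** A *track* is a sequence $\kappa=(c_0,\dots,c_L)$ of markings. A run *follows* $\kappa$ if it visits markings covering $c_0,\dots,c_L$ in this order. One visit may serve several consecutive indices.

A *pump* of $\kappa$ is a sequence $h=(a_0,m_0,a_1,\dots,m_L,a_{L+1})$ in $\mathbb N^P$ with $a_0=0$ and
$$c_l+a_l\to^* c_l+m_l\to^* c_l+a_{l+1}\qquad(0\le l\le L).$$
Its *gain* is $a_{L+1}$, and the $m_l$ are its *middle vectors*. The pair $(\kappa,h)$ is a *frame*. A run follows a frame if it follows its track.

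By monotonicity, a sum of pumps of $\kappa$ is a pump. If a run following $\kappa$ ends in $M$, then $M+\operatorname{gain}(h)$ is reachable.

**Definition 2.2 (Pattern).** A *pattern* is a sequence $\mathbf U=(U_0,\dots,U_L)$ of sets of places. A run *respects* $(\mathbf U,B)$ if its sequence of markings can be cut into consecutive, possibly empty blocks $0,\dots,L$ such that every marking in block $l$ has at most $B$ tokens on each place outside $U_l$. The pattern of a frame is given by $U_l=\operatorname{supp}m_l$.

Let $\rho$ be a run with transitions $\tau_1,\dots,\tau_L$ and markings $c_0,\dots,c_L$. A run is *above* $\rho$ if it has the form $\rho_0\tau_1\rho_1\cdots\tau_L\rho_L$, where $\rho_l$ leads from $c_l+a_l$ to $c_l+a_{l+1}$ for vectors $a_l\in\mathbb N^P$. This is a well-quasi-order, by Higman's and Dickson's lemmas [17, 19]. The vectors $a_l$ form a pump, with $m_l=a_l$. So if a run to $z'$ is above a run to $z$, then all of $z+\mathbb N(z'-z)$ is reachable.

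**Lemma 2.3.** For every linear set $S=b+\mathbb NA$, there are a bound $B$ and finitely many frames with gains in $\mathbb ZA$ such that

1. each of these frames is followed by a run ending in $S$, and
2. each run ending in $S$ respects $(\mathbf U,B)$ for the pattern $\mathbf U$ of one of them.

*Proof.* Among the runs ending in $S$, finitely many are minimal. Fix a minimal run $\rho$, and take its markings as the track. For every run above $\rho$ that ends in $S$, let block $l$ consist of the markings along $\rho_l$.

Suppose that a place $p$ is unbounded in block $l$ over all these runs. By Dickson's lemma, two of them, with vectors $a'$ and $a''$, visit markings $q$ and $q+\delta$ in block $l$, where $\delta\ge0$ and $\delta(p)>0$. As in [19], we combine them:
$$\begin{aligned}c_l+a'_l+a''_l&\to^* q+\delta+a'_l\to^* c_l+(a'_{l+1}+\delta+a'_l)\\&\to^* q+\delta+a'_{l+1}\to^* c_l+a'_{l+1}+a''_{l+1}.\end{aligned}$$
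Thus $a'+a''$ extends to a pump with $m_l(p)>0$. Its gain is a sum of two differences of elements of $S$. Let $h$ be the sum of these pumps over all such pairs $(l,p)$. Then every place outside $\operatorname{supp}m_l$ is bounded in block $l$. ∎

**Lemma 2.4.** Every set of frames has a finite subset such that a run following a frame of the set also follows a frame of the subset.

*Proof.* Order tracks by embedding as subsequences, with markings compared componentwise. A run following a track follows every smaller track. By Higman's lemma, the set contains only finitely many minimal tracks. Keep one frame for each. ∎

### 2.2. Flows and schedules

**Definition 2.5 (Flow).** A *flow* of length $L$ is a tuple $u$ of non-negative real vectors $a_0,\dots,a_{L+1}$ and $m_0,\dots,m_L$ over $P$, and $x_l,y_l$ over $T$, such that
$$a_0=0,\qquad m_l=a_l+Cx_l,\qquad a_{l+1}=m_l+Cy_l\qquad(0\le l\le L).$$
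Its gain is $a_{L+1}$. It *needs* a place $p$ at $l$ if $p$ is an input of a transition in $\operatorname{supp}(x_l+y_l)$. It is *self-supporting* if $m_l(p)>0$ whenever it needs $p$ at $l$.

For a pattern $\mathbf U$ and a rational subspace $V$, let $F(\mathbf U,V)$ be the set of flows with gain in $V$ that need only places of $U_l$ at each $l$.

The set $F(\mathbf U,V)$ is a rational polyhedral cone. The next lemma fires one half of an integral flow along a straight line.

**Lemma 2.6.** There is a constant $\beta_0\ge1$ with the following property. Let $a,m\in\mathbb N^P$ and $x\in\mathbb N^T$ satisfy $m=a+Cx$. Let $M$ have at least $\beta\ge\beta_0$ tokens on every input of a transition in $\operatorname{supp}x$. Then $M+a$ reaches $M+m$ in $O(1+|x|/\beta)$ steps.

*Proof.* Let $W\ge1$ bound the arc weights, and take $\beta_0\ge4W|T|$. Assume $x\neq0$, and put $K=\lceil2W|x|/\beta\rceil$ and $x^r=\lfloor rx/K\rfloor$. On each place, $M+a+Cx^r$ differs by at most $W|T|$ from $M+(1-\frac rK)a+\frac rKm$. So every relevant input place holds at least $\beta-W|T|$ tokens. The step $x^{r+1}-x^r$ takes at most $\beta/2+W|T|$ tokens from it, and is therefore enabled. ∎

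**Definition 2.7 (Plan, schedule).** A *plan* consists of a frame $(\kappa,h)$, a bounded language, a number $J$, and a finite set $\Sigma$ of self-supporting integral flows. All flows have the length of $\kappa$.

A *schedule* of the plan consists of a run $\pi$ from the bounded language that follows $\kappa$, a number $\mu\in\mathbb N$, integral flows $u_1,\dots,u_J$, and integers $\beta_1,\dots,\beta_J\ge\beta_0$. We require that, whenever $u_r$ needs $p$ at $l$,
$$\mu\,m_l^{h}(p)+\sum_{r'<r}m_l^{u_{r'}}(p)\ \ge\ \beta_r .$$
The *target* of the schedule is
$$z=\operatorname{end}(\pi)+\mu\operatorname{gain}(h)+\sum_r\operatorname{gain}(u_r).$$
The schedule has *cost at most $t$* if $|\pi|+\mu\le t$ and each $u_r$ satisfies one of two conditions:

- $|u_r|\le t\beta_r$; or
- $u_r$ is an integer multiple of a member of $\Sigma$, and $|u_r|\le t|z|$.

**Lemma 2.8.** The target $z$ of a schedule is reachable. If the cost is at most $t\ge1$, then $\operatorname{depth}(z)=O(t+\log(1+|z|))$, with a constant that depends only on the plan.

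*Proof.* We execute $\pi$ and carry along the vectors $a_l$ of $\mu h$ and of the flows. At the visit covering $c_l$, we fire the first halves (from $a_l$ to $m_l$) of $\mu h,u_1,\dots,u_J$ in this order. Then we fire their second halves in the reverse order.

The pump takes $O(\mu)$ single firings. While a half of $u_r$ is fired, the middle vectors of all earlier items are present. So Lemma 2.6 applies and gives $O(1+|u_r|/\beta_r)$ steps.

If $u_r=\nu e$ with $0\neq e\in\Sigma$, we split $\nu$ into $O(\log(2+\nu))$ pieces $1,1,2,4,\dots$, the last one truncated, and nest them in the same way. Since $e$ is self-supporting, the earlier pieces supply each later piece in proportion to its size. Each piece therefore takes $O(1)$ steps. ∎

We also need to turn gains back into integral flows.

**Lemma 2.9.** Let $\Lambda\subseteq\mathbb Z^P$ be a lattice, $F$ a rational polyhedral cone of flows with gains in the span of $\Lambda$, and $V'$ a rational subspace. There is an integer $Q\ge1$ such that for every $y\in\Lambda\cap(\operatorname{gain}(F)+V')$ some $f\in F$ satisfies:

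- $y-\operatorname{gain}(f)\in V'$ and $|f|\le Q|y|$;
- $Qf$ is integral and has gain in $\Lambda$.

Every positive multiple of $Q$ has the same property.

*Proof.* Choose integral generators of $F$ with gains in $\Lambda$. By Carathéodory's theorem, $y$ is, modulo $V'$, a non-negative combination of gains of generators that are linearly independent modulo $V'$. There are finitely many such independent sets, and for each of them the coefficients are rational linear functions of $y$. Let $Q$ be a large common denominator of their values on $\Lambda$. ∎

## 3. Lower bounds

### 3.1. Obstructions

Within $t$ steps, a transition with a scarce input fires $O(t)$ times. If a place can hold many tokens only through such transitions, then it holds $O(t)$ tokens, and the transitions consuming from it fire $O(t^2)$ times. We now formalize this iteration.

For a pattern $\mathbf U$ and a rational subspace $V$, define the smaller pattern $\Phi_V(\mathbf U)$ by
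$$\Phi_V(\mathbf U)_l=\{p\in U_l:\ m_l(p)>0\text{ for some flow in }F(\mathbf U,V)\}.$$
For a chain $\mathbf V=(V_1\supseteq\dots\supseteq V_{k+1})$ of rational subspaces, define the *levels* $\mathbf U^j$ and the rational polyhedral cones $G_j$ by
$$\mathbf U^1=\mathbf U,\qquad \mathbf U^{j+1}=\Phi_{V_{j+1}}(\mathbf U^j),\qquad G_j(\mathbf U,\mathbf V)=\operatorname{gain}\big(F(\mathbf U^j,V_j)\big)+V_{j+1}.$$
The levels and the cones can only grow when the subspaces are enlarged.

A *curve of degree $k$* is a map $\gamma(s)=b+sv_1+\dots+s^kv_k$ with $b,v_j\in\mathbb N^P$, where zero coefficients are allowed. Put $S_\gamma=b+\mathbb N\{v_1,\dots,v_k\}$. Let $\mathbf W$ be the chain with $W_j=\operatorname{span}(v_j,\dots,v_k)$ and $W_{k+1}=0$. A pattern $\mathbf U$ *carries* $\gamma$ if $v_j\in G_j(\mathbf U,\mathbf W)$ for all $j\le k$.

**Definition 3.1 (Obstruction).** An *obstruction of degree $k$* consists of a curve $\gamma$ of degree $k$, a bound $B$, and a finite set of patterns, such that

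1. $S_\gamma\subseteq R$;
2. every run ending in $S_\gamma$ respects $(\mathbf U,B)$ for one of the patterns;
3. none of the patterns carries $\gamma$.

**Example 3.2.** In the net $N_k$, take $\gamma(s)=p_0+s^kp_k$, the bound $B=1$, and the single pattern with $L=0$ and $U_0=\{p_1,\dots,p_k\}$. Its level $j\le k$ is $\{p_j,\dots,p_k\}$. Hence $G_k=\{0\}$, and we have an obstruction of degree $k$.

**Proposition 3.3.** For an obstruction of degree $k$, we have $\operatorname{depth}(\gamma(s))=\Omega(s)$. Consequently $D(n)=\Omega(n^{1/k})$.

*Proof.* Suppose that $\sigma$ steps lead to $\gamma(s)$. We may assume $1\le\sigma\le s$. Order each step arbitrarily. The resulting run respects $(\mathbf U,B)$ for one of the patterns. We assign each firing to the block of the marking it starts from.

Cut the run at the beginnings of the blocks. Choose one marking of one block $l$ as $m_l$, and put $m_{l'}=a_{l'}$ for the other blocks. Counting firings gives a tuple $\hat u$ with gain $\gamma(s)$. It satisfies all the constraints of a flow, except that $a_0=M_0$.

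We show by induction on $j\le k$:

> $(*_j)$ The markings in block $l$ have $O(s^{j-1})$ tokens outside $U_l^j$, for all $l$.

This holds for $j=1$. Assume $(*_j)$. The part of a step that is assigned to block $l$ is itself a step, enabled at a marking of that block. So transitions with an input outside $U^j_l$ fire $O(\sigma s^{j-1})$ times in block $l$. Moreover, $\gamma(s)$ has distance $O(s^{j-1})$ from $W_j$ and distance $O(s^j)$ from $W_{j+1}$. By (F2),
$$\operatorname{dist}\big(\hat u,F(\mathbf U^j,W_j)\big)=O(\sigma s^{j-1}),\qquad \operatorname{dist}\big(\hat u,F(\mathbf U^j,W_{j+1})\big)=O(s^j).$$
On the second cone, $m_l(p)$ vanishes for $p\in U_l^j\setminus U_l^{j+1}$. Since the chosen marking was arbitrary, $(*_{j+1})$ follows.

The first estimate shows that $s^jv_j$ has distance $O(\sigma s^{j-1})$ from $G_j(\mathbf U,\mathbf W)$. For some $j$, the vector $v_j$ lies outside this closed cone, and therefore $\sigma=\Omega(s)$. The constants are uniform because there are finitely many patterns. Finally, $|\gamma(s)|=O(s^k)$ and $D$ is monotone. ∎

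### 3.2. Bounded versus logarithmic depth

The next proof follows the criterion for continuous reachability in [10].

**Proposition 3.4.** Let $R$ be a finite union of linear sets with non-zero periods. If every period has a positive multiple that is reachable from the empty marking, then $D$ is bounded. Otherwise $D(n)=\Omega(\log n)$.

*Proof.* In the first case, each element of $R$ is the sum of a marking from a finite subset of $R$ and of copies of finitely many markings that are reachable from the empty marking. The corresponding step sequences can be executed simultaneously.

Now assume that $D$ is not $\Omega(\log n)$, and let $b+\mathbb Nv\subseteq R$ with $v\ne0$. We show that a positive multiple of $v$ is reachable from the empty marking. There are $s_i\to\infty$ and sequences of $\sigma_i\ge1$ steps to $b+s_iv$ with $\sigma_i=o(\log s_i)$. Call a quantity *small* if it is $2^{O(\sigma_i)}$. Pass to a subsequence on which the number $n_i(\tau)$ of firings of each $\tau$ either is small or satisfies $\log n_i(\tau)/\sigma_i\to\infty$. Let $T'$ contain the transitions of the second kind.

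The pair $(n_i,s_i)$ violates the constraints $x,\mu\ge0$, $\operatorname{supp}x\subseteq T'$ and $Cx=\mu v$ by a small amount. By (F2), these constraints have a solution with $\operatorname{supp}x=T'$ and $\mu>0$. We take it to be integral.

Let $P^+$ be the least set of places such that ${}^\bullet\tau\subseteq P^+$ implies $\tau^\bullet\subseteq P^+$ for all $\tau\in T'$. A transition of $T'$ with an output outside $P^+$ has an input outside $P^+$. So a step multiplies the number of tokens outside $P^+$ by at most a constant, and adds a small amount. This number therefore stays small, and a transition with an input outside $P^+$ fires a small number of times. It follows that $T'$ touches only places of $P^+$.

Let $P^-\supseteq\operatorname{supp}v$ be least such that $\tau^\bullet\subseteq P^-$ implies ${}^\bullet\tau\subseteq P^-$ for all $\tau\in T'$. The same argument, applied to the reversed step sequences, shows that $T'$ touches only places of $P^-$.

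By the definition of $P^+$, a sequence $\alpha$ over $T'$ leads from the empty marking to a marking $e$ with at least $\beta_0$ tokens on each place of $P^+$. Likewise, a sequence $\alpha'$ over $T'$ leads from a marking $e'$ with at least $\beta_0$ tokens on each place of $P^-$ to a multiple $Kv$. For large $\nu$, subtracting the firing counts of $\alpha$ and $\alpha'$ from $\nu x$ leaves a vector $x'\ge0$, and
$$e+Cx'=e'+(\nu\mu-K)v .$$
Both this marking and $e$ have at least $\beta_0$ tokens on each place of $P^+\cap P^-$. By Lemma 2.6, we can fire $x'$ after $\alpha$. Then $\alpha'$ leads to $\nu\mu v$. ∎

## 4. Nets without obstructions

We now show that obstructions are the only cause of polynomial depth. The proofs start from a sequence of supposed counterexamples and extract a subsequence that a single plan can handle. "Eventually" means for all but finitely many indices $i$.

### 4.1. Generic sequences

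Let $A$ be linearly independent and $\theta_i\ge1$. A sequence $w_i\in\mathbb NA$ is *generic over $\theta_i$* if

- for every rational linear form $\xi$ that does not vanish on all of $A$, the quotient $\xi(w_i)/\theta_i$ tends to $+\infty$ or to $-\infty$; and
- for every $q\ge1$, the coefficients of $w_i$ are eventually constant modulo $q$.

In particular, all coefficients then tend to infinity.

**Lemma 4.1.** Let $z_i$ be a sequence in a semilinear set $Y$, and let $\theta_i\ge1$. On a subsequence, $z_i=b+w_i+w_i'$, where

- $A$ and $A'$ are disjoint, $A\cup A'$ is linearly independent, and $b+\mathbb N(A\cup A')\subseteq Y$;
- $w_i'\in\mathbb NA'$ and $|w_i'|=O(\theta_i)$;
- $w_i\in\mathbb NA$ is generic over $\theta_i$.

*Proof.* By (F1), there are a subsequence and a representation satisfying everything except genericity, with $A'=\emptyset$. Among all subsequences and all such representations, with arbitrary $A'$, choose one with $|A|$ minimal.

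Suppose that a rational form $\xi$, not vanishing on $A$, has $|\xi(w_i)|=O(\theta_i)$ on a subsequence. We may assume $\xi(w_i)\ge0$. By (F1), a further subsequence of $w_i$ lies in a linear subset of $\{w\in\mathbb NA:\xi(w)\ge0\}$ with independent periods. The form $\xi$ is non-negative on these periods. The periods on which it is positive have coefficients $O(\theta_i)$, so they can be moved to $A'$. The others are independent vectors in $\operatorname{span}A\cap\ker\xi$, so there are fewer than $|A|$ of them. This contradicts minimality.

Hence $|\xi(w_i)|/\theta_i\to\infty$ for every such $\xi$. There are countably many forms and moduli, so a diagonal subsequence fixes all signs and residues. ∎

### 4.2. Semilinearity

**Proposition 4.2.** If there is no obstruction of degree $1$, then $R$ is semilinear.

*Proof.* Suppose that $R$ is not semilinear. Enumerate its semilinear subsets, and choose $z_i\in R$ outside the first $i$ of them. We find a semilinear subset of $R$ that contains infinitely many $z_i$, which is a contradiction.

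Apply Lemma 4.1 with $Y=X$ and $\theta_i=1$. On a subsequence, the bounded part is constant. So we may write $z_i=b+w_i$, with $w_i\in\mathbb NA$ generic over $1$ and $b+\mathbb NA\subseteq X$. We may also assume that runs to the markings $z_i$ form an increasing chain.

Put $\Lambda=\mathbb ZA$, $V=\operatorname{span}A$, and $K(\mathbf U)=\operatorname{gain}(F(\mathbf U,V))$. Call a frame with pattern $\mathbf U$ *good* if its gain lies in $\Lambda$ and $\xi(w_i)\to+\infty$ for every rational form $\xi$ that is non-negative on $K(\mathbf U)$ and does not vanish on $V$.

Fix $q\ge1$. Let $i(q)$ be an index from which on the coefficients of $w_i$ are constant modulo $q$. Apply Lemma 2.3 to $S_q=z_{i(q)}+q\mathbb NA$. For large $i$, the ray
$$\gamma_i(s)=z_{i(q)}+s\,(z_i-z_{i(q)})$$
lies in $S_q$. It lies in $R$ as well, since the runs are increasing. Together with the patterns from Lemma 2.3, it satisfies conditions 1 and 2 of an obstruction. So one of these patterns carries it.

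One pattern $\mathbf U$ does so for infinitely many $i$, and for these $z_i-z_{i(q)}\in K(\mathbf U)$. A form that is non-negative on $K(\mathbf U)$ is then bounded below on infinitely many $w_i$. By genericity, the frame of $\mathbf U$ is good. Thus, for every $q$, some run ending in $S_q$ follows a good frame.

By Lemma 2.4, finitely many good frames suffice for all $q$. Let $Q$ be a constant from Lemma 2.9 for all their cones $F(\mathbf U,V)$, with $V'=0$. Take a run $\pi$ that ends in $S_Q$ and follows one of these frames, $(\kappa,h)$, with pattern $\mathbf U$. Put
$$e=\operatorname{end}(\pi)+Q\beta_0\operatorname{gain}(h).$$
Eventually $z_i-e\in Q\Lambda$. The cone $K(\mathbf U)$ is cut out in $V$ by finitely many rational forms and the frame is good, so eventually $z_i-e\in K(\mathbf U)$ too. Hence $z_i-e$ is the gain of an integral flow in $F(\mathbf U,V)$.

By Lemma 2.8, with $\mu=Q\beta_0$ and $J=1$, every marking $e+\operatorname{gain}(u)$ with $u\in F(\mathbf U,V)$ integral is reachable. By Gordan's lemma, these markings form a linear set. Its intersection with $X$ is the required subset of $R$. ∎

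### 4.3. Schedules for markings with several scales

A marking may consist of parts of very different sizes, as in Example 1.8. We model each part by one coefficient of a curve. The part of size $O(t)$ is different. It may have to be produced sequentially, and we use flatness to do so.

**Proposition 4.3.** Let $R$ be semilinear. Let $z_i\in R$, and let $t_i\to\infty$ and $k_i\ge1$ be integers with $|z_i|\le t_i^{k_i+1}$. Suppose that there is no obstruction of degree $k_i$ for any $i$. Then there are a plan and a constant $c$ such that infinitely many $z_i$ are targets of schedules of this plan with cost at most $ct_i$.

*Proof.* We pass to subsequences freely and mostly omit the index $i$.

**(1) Scales.** We claim that
$$z=b+w_0+w_1+\dots+w_d,\qquad w_g\in\mathbb NA_g,$$
where the fixed sets $A_g$ are disjoint, their union $A$ is linearly independent, and $b+\mathbb NA\subseteq R$. Moreover, $|w_0|=O(t)$, and there are exponents $1\le j_1<\dots<j_d\le k$, depending on $i$, such that for $g\ge1$
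$$A_g\ne\emptyset,\qquad |w_g|=O(t^{j_g+1}),\qquad w_g\text{ is generic over }t^{j_g}.$$

To see this, start with a linear subset of $R$ that has independent periods and contains a subsequence. If $|z|/t$ has a bounded subsequence, stop and let $A_0$ be the set of periods. Otherwise, on a subsequence, one of $j=\lfloor\log_t|z|\rfloor$ and $j=\lfloor\log_t|z|\rfloor-1$ satisfies
$$j\ge1,\qquad |z|/t^j\to\infty,\qquad |z|=O(t^{j+1}).$$
Eventually $j\le k$. Lemma 4.1 with $\theta=t^j$ splits off a non-zero generic part. The remainder has size $O(t^j)$ and lies in a linear set of smaller dimension, to which we apply the same argument. This proves the claim.

We may further assume that $j_1$, and each difference $j_{g+1}-j_g$, is constant or tends to infinity. Put
$$A_+=A_1\cup\dots\cup A_d,\qquad\Lambda=\mathbb ZA_+,\qquad E_g=\operatorname{span}(A_g\cup\dots\cup A_d),\qquad E_{d+1}=0.$$
Let $\mathbf V$ be the chain in which $V_j$ is spanned by the sets $A_g$ with $g\ge1$ and $j_g\ge j$. It depends on $i$.

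**(2) Good frames.** Put $j_0=1$. For any pattern $\mathbf U$, the level $\mathbf U^{j_g}$ arises from $\mathbf U^{j_{g-1}}$ by $j_g-j_{g-1}$ applications of $\Phi_{E_g}$. This operator only shrinks patterns. So $\mathbf U^{j_g}$ is eventually independent of $i$, and so is the cone
$$K_g=G_{j_g}(\mathbf U,\mathbf V)=\operatorname{gain}\big(F(\mathbf U^{j_g},E_g)\big)+E_{g+1}.$$
Call a frame *good* if its gain lies in $\Lambda$ and, for infinitely many $i$, its pattern satisfies $w_g\in K_g$ for all $g\ge1$. A good frame has the following property:

> $(\dagger)$ If $\delta_i\in E_g$ and $|\delta_i|=O(t^{j_g})$, then eventually $w_g+\delta\in K_g$.

Indeed, $K_g$ is cut out in $E_g$ by finitely many inequalities $\xi\ge0$, with $\xi$ rational and non-zero on $E_g$. Each such $\xi$ vanishes on the subspace $E_{g+1}\subseteq K_g$, and hence does not vanish on $A_g$. Since $\xi(w_g)\ge0$ infinitely often, genericity gives $\xi(w_g)/t^{j_g}\to+\infty$.

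For $q\ge1$, let $\omega_q\in\mathbb NA_+$ have as its coefficients the eventual residues modulo $q$ of the coefficients of $w_1+\dots+w_d$. For a fixed $\alpha\in\mathbb NA_0$, apply Lemma 2.3 to
$$S_{\alpha,q}=b+\alpha+\omega_q+q\mathbb NA_+\ \subseteq R .$$
The curve
$$\gamma_i(s)=b+\alpha+\omega_q+\sum_{g\ge1}s^{j_g}\,q\,w_g$$
has degree $k_i$ and satisfies $S_{\gamma_i}\subseteq S_{\alpha,q}$. Since there is no obstruction of this degree, one of the finitely many patterns carries $\gamma_i$. One pattern does so for infinitely many $i$. The chain $\mathbf W$ of $\gamma_i$ satisfies $W_j\subseteq V_j$, so by monotonicity the frame of this pattern is good.

Thus, for all $\alpha$ and $q$, some run ending in $S_{\alpha,q}$ follows a good frame. By Lemma 2.4, a finite set $\mathcal F$ of good frames suffices for all $\alpha$ and $q$. Let $Q$ be a constant from Lemma 2.9 for all cones $F(\mathbf U^{j_g},E_g)$ of these frames, with $V'=E_{g+1}$. From now on, $q=Q^d$.

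**(3) Short runs for the smallest scale.** We build an auxiliary net by adding control places and one counter for each $v\in A_0$. It works in two phases.

- It chooses a frame of $\mathcal F$ and simulates $N$. Along the way, it tests that the markings of the track are covered in order.
- It stops the simulation and removes $b+\omega_q$. It may then repeatedly remove $qv$ for $v\in A_+$, or remove $v\in A_0$ and increment the counter of $v$.

Consider the markings in the second phase with $P$ empty and arbitrary counters. They form a linear set, and all of them are reachable by (2). Apply (F4) and erase the auxiliary transitions. We obtain one bounded language that contains, for every $\alpha$, a run of length $O(1+|\alpha|)$ that ends in $S_{\alpha,q}$ and follows a frame of $\mathcal F$.

Let $\pi$ be this run for $\alpha=w_0$. Its length is $O(t)$. On a subsequence, it always follows the same frame $(\kappa,h)$, with pattern $\mathbf U=(U_0,\dots,U_L)$.

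**(4) The schedule.** Let $\tilde w_g$ be $w_g$ with its coefficients rounded down to multiples of $q$. We start with $\pi$ and $\mu=qt$, and append flows one at a time. A partial schedule *has level $j$* if, for all $l$, the sum of its middle vectors at $l$ has at least $t^j$ tokens on each place of $U^j_l$.

We proceed in rounds $g=1,\dots,d$. At the start of round $g$, the schedule has level $j_{g-1}$, and $z$ minus its target equals
$$\tilde w_g+\dots+\tilde w_d+\delta,\qquad\text{where }\delta\in E_g\cap Q^{d-g+1}\Lambda\text{ and }|\delta|=O(t^{j_g}).$$
Initially the level is $1$, and
$$\delta=b+w_0+\omega_q-\operatorname{end}(\pi)-qt\operatorname{gain}(h)$$
lies in $q\Lambda$ and has size $O(t)$. So the invariant holds for $g=1$.

In round $g$, we first raise the level to $j_g$. Suppose that the current level is $j<j_g$, so that $V_{j+1}=E_g$. By the definition of $\Phi$, there is an integral flow $e\in F(\mathbf U^j,E_g)$ with gain in $q\Lambda$ whose middle vectors are positive on $\mathbf U^{j+1}$. We choose $e$ as a function of the pattern $\mathbf U^j$ and of $g$ only, so it comes from a finite set independent of $i$. There are two cases.

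- If $\mathbf U^{j+1}\ne\mathbf U^j$, append $t^{j+1}e$ with $\beta=t^j$. The level becomes $j+1$, and the size of the flow is $O(t\beta)$.
- If $\mathbf U^{j+1}=\mathbf U^j$, then $e$ is self-supporting and $\mathbf U^{j_g}=\mathbf U^j$. Append $t^{j_g}e$ with $\beta=\beta_0$. The level becomes $j_g$, and the size of the flow is $O(|z|)$.

The first case occurs at most $(L+1)|P|$ times altogether. Each appended flow changes $\delta$ by an element of $E_g\cap q\Lambda$ of size $O(t^{j_g})$, so the conditions on $\delta$ are preserved.

Now put $y=\tilde w_g+\delta$. Then $y\in Q^{d-g+1}\Lambda$ and $|y|=O(t^{j_g+1})$. By $(\dagger)$, eventually $y\in K_g$. Apply Lemma 2.9 to $y/Q^{d-g+1}$ and scale back. This gives an integral flow $f\in F(\mathbf U^{j_g},E_g)$ with
$$|f|=O(t^{j_g+1}),\qquad\operatorname{gain}(f)\in Q^{d-g}\Lambda,\qquad y-\operatorname{gain}(f)\in E_{g+1}.$$
Append $f$ with $\beta=t^{j_g}$, and let $y-\operatorname{gain}(f)$ be the new $\delta$. For $g<d$, this restores the invariant, since $j_g+1\le j_{g+1}$.

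At the end, $\delta\in E_{d+1}=0$, so the target is $z$. This includes the case $d=0$. We have used at most $(L+1)|P|+2d$ flows. After padding with zero flows, all these schedules belong to one plan, whose set $\Sigma$ consists of the self-supporting flows $e$. Their cost is $O(t)$. ∎

## 5. Determining the growth rate

Fix an effective enumeration $\Pi_1,\Pi_2,\dots$ of all plans, in which pumps come with firing sequences that witness them. We consider the following statements.

> $\mathrm{Cover}(k,c)$: For all $t\ge1$, every $z\in R$ with $|z|\le t^{k+1}$ is the target of a schedule of cost at most $ct$ of one of $\Pi_1,\dots,\Pi_c$.
>
> $\mathrm{Cover}(\infty,c)$: Every $z\in R$ is the target of a schedule of cost at most $c$ of one of $\Pi_1,\dots,\Pi_c$.

By Lemma 2.8, the first implies $D(n)=O(n^{1/(k+1)})$, and the second implies $D(n)=O(\log n)$.

**Lemma 5.1.** Let $R$ be semilinear. If there is no obstruction of degree $k$, then $\mathrm{Cover}(k,c)$ holds for some $c$. If there is no obstruction of any degree, then $\mathrm{Cover}(\infty,c)$ holds for some $c$.

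*Proof.* Suppose that $z_i$ and $t_i'$ violate $\mathrm{Cover}(k,i^2)$ for every $i$. Apply Proposition 4.3 with $t_i=it_i'$ and $k_i=k$. One plan gives infinitely many $z_i$ a schedule of cost $O(it_i')$. For large $i$, this is a contradiction.

For the second claim, let $z_i$ violate $\mathrm{Cover}(\infty,i^2)$. Argue in the same way, with $t_i=i\ge2$ and $k_i$ large enough. ∎

*Proof of Theorems 1.2 and 1.3.* If there is an obstruction of degree $1$, then $D(n)=\Omega(n)$ by Proposition 3.3. Otherwise $R$ is semilinear by Proposition 4.2. This proves Theorem 1.2.

If the least degree of an obstruction is $k\ge2$, then Proposition 3.3 and Lemma 5.1, the latter for $k-1$, give $D(n)=\Theta(n^{1/k})$. If there is no obstruction at all, then $D(n)=O(\log n)$ by Lemma 5.1. By Proposition 3.4, $D$ is then bounded or $\Theta(\log n)$. In cases 3 and 4, the required map $\gamma$ is the curve of an obstruction of least degree. ∎

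*Proof of Theorem 1.4.* We show that obstructions and true cover statements can both be recognized.

*Obstructions can be enumerated.* Condition 3 of Definition 3.1 is decidable by linear programming. Condition 1 is semi-decidable by (F1) and (F4).

For condition 2, call a word $Z_0\cdots Z_n$ over $2^P$ a *shadow* of a run with markings $M_0,\dots,M_n$ if $M_r(p)>B$ for all $r$ and all $p\in Z_r$. Let $\mathcal L$ be the union, over the given patterns, of the regular languages
$$(2^{U_0})^*\cdots(2^{U_L})^*.$$
A run respects one of the patterns exactly if its largest shadow is in $\mathcal L$. Since $\mathcal L$ is closed under shrinking letters, this holds exactly if all its shadows are in $\mathcal L$. A net can simulate $N$, guess a shadow by testing lower bounds only, and feed it to a finite automaton for the complement of $\mathcal L$. So condition 2 is decidable by (F3).

*Cover statements are decidable if $R$ is semilinear.* Enumerate bounded languages, compute the set $Y$ of markings in $X$ that their runs reach, and test by (F3) whether $X\setminus Y$ is unreachable. By (F4), this search finds a Presburger formula for $R$. The schedules of a fixed plan are Presburger-definable, and their cost involves only multiplication by $t$. So (F5) decides each cover statement.

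We run all these searches in parallel, and stop as soon as we have found one of the following:

- an obstruction of degree $1$;
- an obstruction of some degree $k\ge2$, together with a true statement $\mathrm{Cover}(k-1,c)$;
- a true statement $\mathrm{Cover}(\infty,c)$.

By the preceding proof, one of these is eventually found. The first gives case 4, and the second gives case 3 with exponent $1/k$. For the third, we use (F3) to test whether each non-zero period of $R$ has a positive multiple that is reachable from the empty marking. By Proposition 3.4, this separates cases 1 and 2. ∎

The problem is at least as hard as reachability, and hence Ackermann-hard [7, 21]. Given a net and a marking $M$, add a disjoint copy of $p\to p+q$ with one token on $p$. Let $X$ require $M$ on the old places. Then $D$ is bounded exactly if $M$ is unreachable.

## 6. Conclusions and outlook

We have shown that the depth of complete prefixes is tightly constrained for all P/T nets. Sublinear depth is possible only for semilinear reachability sets, and it is then constant, logarithmic, or an integer root. The growth rate is computable. In particular, symbolic compactness is decidable for the high-level nets that describe the concurrent steps of a parameterized P/T net.

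Our results have three limits. In case 4 of Theorem 1.3, (F4) gives $D(n)=\Theta(n)$ when $R$ is semilinear, but we prove only the lower bound otherwise. The decision procedure is a pair of searches, and we give no upper bound on its complexity. Finally, the proofs use the well-quasi-ordering of runs of P/T nets, so they do not apply to arbitrary guards over infinitely many colors.

Plans are finite objects that describe runs of asymptotically optimal worst-case depth to infinitely many markings. A natural next step is an unfolding algorithm that constructs them directly, with events that stand for whole flows.
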